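\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PIexp}{PIexp}
\newcommand{\Tgr}{{T\text{-}\mathrm{gr}}}

\begin{document}

\title[Graded PI-exponent by counting words]{Semigroup graded-simple algebras:\\ the graded PI-exponent by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra which is graded-simple with respect to a right zero band and satisfies $A/J(A)\cong M_2(F)$. In characteristic $0$, Gordienko, Janssens and Jespers found an explicit formula for the graded PI-exponent of $A$, which takes arbitrarily large non-integer values. We give a short self-contained proof of this formula. Both bounds for the graded codimensions come from counting words in a homogeneous basis, and the lower one rests on a family of monomials with a unitriangular evaluation matrix. No representation theory is involved. The proof works over every field and determines the codimensions up to a polynomial factor.
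\end{abstract}

\maketitle

\section{Introduction}

The codimension $c_n(A)$ of an associative algebra $A$ is the number of multilinear polynomials of degree $n$ that are linearly independent as functions on $A$. For a PI-algebra these numbers grow at most exponentially, by a theorem of Regev~\cite{Regev}. Giambruno and Zaicev~\cite{GiaZai99} showed that in characteristic $0$ the sequence $\sqrt[n]{c_n(A)}$ converges to an integer, as Amitsur had predicted. The work of Aljadeff, Giambruno and La Mattina~\cite{AljaGia, AljaGiaLa, GiaLa} extends this to the graded codimensions of PI-algebras graded by a finite group.

For a grading by a semigroup $T$, the graded PI-exponent
$$\PIexp^{\Tgr}(A)=\lim_{n\to\infty}\sqrt[n]{c_n^{\Tgr}(A)}$$
need not be an integer, even if $A$ is finite dimensional and graded-simple. The first examples are due to Gordienko~\cite{Gor15}. Gordienko, Janssens and Jespers~\cite{GJJ} then computed the exponent, in characteristic $0$, for all finite dimensional graded-simple algebras $A$ such that $A/J(A)\cong M_2(F)$ and $T$ is a right zero band, i.e.\ $st=t$ for all $s,t\in T$.

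Their answer is as follows. The image $I_t$ of the component $A^{(t)}$ in $M_2(F)$ is a left ideal. Put
$$T_0=\{t\in T\mid \dim I_t=2\},\qquad T_1=\{t\in T\mid \dim I_t=4\},$$
and for $t\in T_0$ let $\bar t=\{s\in T_0\mid I_s=I_t\}$ be the \textit{class} of $t$. If no class contains more than half of $T_0$, then $\PIexp^{\Tgr}(A)=\dim A$ \cite[Theorem~10.5]{GJJ}. If $|\bar t_0|>|T_0|/2$ for some $t_0\in T_0$, then \cite[Theorem~11.5]{GJJ}
\begin{equation}\label{EqMain}
\PIexp^{\Tgr}(A)=|T_0|+2|T_1|+2\sqrt{(|T_1|+|\bar t_0|)(|T_0|+|T_1|-|\bar t_0|)}<\dim A.
\end{equation}

The proof in~\cite{GJJ} passes to identities with a generalized action and to their $S_n$-cocharacters. It needs a polynomial bound for the multiplicities, the maximization of an entropy function on a polytope, and a case by case construction of multialternating non-identities from central polynomials. We know of no other proof. The later results of Repov\v s and Zaicev~\cite{RepZai} and of Gordienko~\cite{GorH} on graded-simple algebras concern the existence of the limit, not its value.

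In this paper we prove both statements by linear algebra and counting (Theorems~\ref{TheoremEqual} and~\ref{TheoremLess}). Each element of a homogeneous basis receives a weight $1$, $0$ or $-1$. A monomial vanishes on every word in this basis of total weight less than $-1$, which gives the upper bound. Conversely, to each word of weight $1$ with positive partial sums we attach a monomial, and these monomials are linearly independent by triangularity. The two counts have the same exponential rate in the situation of~\eqref{EqMain}. The other case is reduced to pairs of left ideals. The argument is valid in any characteristic, and it is accurate up to a polynomial factor in both cases. It also recovers the upper bound of~\cite{GJJ} for $A/J(A)\cong M_k(F)$. The classification of graded-simple algebras in~\cite{GJJ} is a separate result, which is neither used nor reproved here.

Several ingredients have earlier sources. The weight and its vanishing property come from~\cite[Lemma~9.1]{GJJ}, and the idea of pairing distinct left ideals from~\cite[Lemma~10.1]{GJJ}. Bounding codimensions by the number of basis substitutions is standard, see~\cite{BahDre}. Haile and Natapov~\cite{HaiNat} computed graded codimensions of matrix algebras by counting graphs with an Eulerian path, for gradings in which each variable can occupy only one matrix position in each row. The four operations in Lemma~\ref{LemmaTriangular} are those behind the Fran\c con--Viennot encoding of permutations by weighted Motzkin paths~\cite{FraVie}, and the cyclic shift argument goes back to Dvoretzky and Motzkin~\cite{DvoMot}. Joining polynomials by extra variables, as in Lemma~\ref{LemmaUnion}, is a familiar device, used for instance in~\cite{RepZai}. What we add is the triangularity in Lemma~\ref{LemmaTriangular} and the resulting route to the formula. All the facts just mentioned are proved below in the form in which they are needed.

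Section~\ref{SectionPrelim} translates the problem into one on families of left ideals. Sections~\ref{SectionUpper} and~\ref{SectionLower} contain the upper and the lower bound. In Sections~\ref{SectionEqual} and~\ref{SectionLess} we treat the two cases and show that all the values in the formula occur.

From now on $F$ is an arbitrary field and $M:=M_2(F)$. Algebras are associative and need not be unital. Matrix units are denoted by $e_{ij}$, and $[z]_{ij}$ is the $(i,j)$ entry of a matrix $z$.

\section{Graded codimensions and left ideals}\label{SectionPrelim}

Let $A=\bigoplus_{t\in T}A^{(t)}$ be a finite dimensional algebra graded by a semigroup $T$, and let $\supp A$ be the finite set of those $t$ with $A^{(t)}\ne 0$. The algebra $A$ is \textit{$T$-graded-simple} if $A^2\neq0$ and its only graded ideals are $0$ and $A$. The \textit{graded codimension} $c_n^{\Tgr}(A)$ is the dimension of the span of all monomials
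$$x_{\sigma(1)}^{(t_{\sigma(1)})}\cdots x_{\sigma(n)}^{(t_{\sigma(n)})},\qquad \sigma\in S_n,\quad t_1,\ldots,t_n\in T,$$
modulo the graded identities of $A$. These are the polynomials that vanish whenever each $x_i^{(t)}$ is replaced by an element of $A^{(t)}$.

For subspaces $V_1,\ldots,V_n$ of an algebra, let $U(V_1,\ldots,V_n)$ be the span of the maps
$$(v_1,\ldots,v_n)\mapsto v_{\sigma(1)}\cdots v_{\sigma(n)},\qquad \sigma\in S_n,$$
defined on $V_1\times\cdots\times V_n$. The part of an identity that belongs to a given tuple $(t_1,\ldots,t_n)$ is again an identity, as one sees by substituting $0$ for all $x_i^{(t)}$ with $t\neq t_i$. Hence
\begin{equation}\label{EqCodim}
c_n^{\Tgr}(A)=\sum_{t_1,\ldots,t_n\in\supp A}\dim U\bigl(A^{(t_1)},\ldots,A^{(t_n)}\bigr).
\end{equation}

By a \textit{family} we mean a finite family $\mathcal I=(I_t)_{t\in S}$ of nonzero left ideals of $M$, with repetitions allowed. For $\mathbf t=(t_1,\ldots,t_n)\in S^n$ put
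$$U_{\mathbf t}:=U(I_{t_1},\ldots,I_{t_n}),\qquad c_n(\mathcal I):=\sum_{\mathbf t\in S^n}\dim U_{\mathbf t}.$$
For the empty tuple we put $U_{\varnothing}:=F\cdot 1$, so that $c_0(\mathcal I)=1$. The numbers $c_n(\mathcal I)$ do not change when an automorphism of $M$ is applied to $\mathcal I$.

\begin{lemma}\label{LemmaReduction}
Let $A$ be a finite dimensional $T$-graded-simple algebra, where $T$ is a right zero band, and let $\pi\colon A\to M$ be a surjective homomorphism with kernel $J(A)$. Then $\pi$ is injective on each $A^{(t)}$, the spaces $I_t:=\pi(A^{(t)})$, $t\in\supp A$, form a family $\mathcal I$ with sum $M$, and $c_n^{\Tgr}(A)\geqslant c_n(\mathcal I)$ for all $n\geqslant1$.
\end{lemma}
\begin{proof}
An element of $A^{(t)}\cap J(A)$ generates a graded ideal contained in $J(A)\neq A$, so it is zero. Each $A^{(t)}$ is a left ideal because $st=t$, and $\pi$ is surjective, so the $I_t$ are left ideals with sum $M$. A polynomial that vanishes on $A^{(t_1)}\times\cdots\times A^{(t_n)}$ also vanishes on $I_{t_1}\times\cdots\times I_{t_n}$. The inequality now follows from~\eqref{EqCodim}.
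\end{proof}

In particular, $\supp A=T_0\sqcup T_1$ and $\dim A=2|T_0|+4|T_1|$.

Next we choose bases. Given a family $\mathcal I$ and a minimal left ideal $L$ of $M$, put
\begin{equation}\label{EqAB}
a:=|\{t\in S\mid I_t\supseteq L\}|,\qquad b:=|\{t\in S\mid I_t\neq L\}|.
\end{equation}
A left ideal of $M$ consists of all matrices whose rows lie in a fixed subspace of $F^2$. After a conjugation we may therefore assume that $L=Me_{11}$. The rows of any other minimal left ideal $I_t$ are the multiples of $(\alpha_t,1)$ for some $\alpha_t\in F$. For $I_t=M$ we put $\alpha_t:=0$. With
$$p_t:=\alpha_te_{11}+e_{12},\qquad q_t:=\alpha_te_{21}+e_{22},$$
we obtain the following basis of $I_t$:
$$\mathcal B_t:=\begin{cases}
\{e_{11},e_{21}\}&\text{if } I_t=L,\\
\{p_t,q_t,e_{11},e_{21}\}&\text{if } I_t=M,\\
\{p_t,q_t\}&\text{otherwise.}
\end{cases}$$
Let $\mathcal B$ be the disjoint union of the sets $\mathcal B_t$.

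Define the \textit{weight} of a nonzero square matrix $z$ by
$$\omega(z):=\max\{j-i\mid [z]_{ij}\neq0\}.$$
The elements $p_t,q_t,e_{11},e_{21}$ have weights $1,0,0,-1$, respectively. Therefore
\begin{equation}\label{EqWeights}
\sum_{u\in\mathcal B}y^{\omega(u)}=by+(a+b)+ay^{-1}=(1+y)(b+ay^{-1}).
\end{equation}
The weight of a \textit{word} $(u_1,\ldots,u_n)$ is $\omega(u_1)+\cdots+\omega(u_n)$.

\section{Upper bound for graded codimensions}\label{SectionUpper}

In this section the semigroup and the size of the matrices are arbitrary.

\begin{theorem}\label{TheoremUpper}
Let $A$ be a finite dimensional algebra graded by a semigroup $T$, and let $\pi\colon A\to M_k(F)$ be a homomorphism that is injective on each $A^{(t)}$. Let $\mathcal C$ be a basis of $A$ consisting of homogeneous elements, and put $\omega(u):=\omega(\pi(u))$ for $u\in\mathcal C$. Then for all real $y\geqslant1$ and all $n\geqslant 1$,
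$$c_n^{\Tgr}(A)\leqslant(\dim A)\,y^{k-1}\Bigl(\sum_{u\in\mathcal C}y^{\omega(u)}\Bigr)^n.$$
\end{theorem}
\begin{proof}
A nonzero $k\times k$ matrix has weight at least $1-k$, and $\omega(zz')\leqslant\omega(z)+\omega(z')$ whenever $zz'\neq0$. So if a word $(u_1,\ldots,u_n)\in\mathcal C^n$ has weight less than $1-k$, then every product $u_{\sigma(1)}\cdots u_{\sigma(n)}$ lies in $\ker\pi$. Being homogeneous, this product is zero.

Thus each of the multilinear maps counted in~\eqref{EqCodim} is determined by its values on the words of weight at least $1-k$ in its domain. If $N$ is the number of all such words in $\mathcal C^n$, we get $c_n^{\Tgr}(A)\leqslant(\dim A)N$. Finally,
$$N\leqslant\sum_{(u_1,\ldots,u_n)\in\mathcal C^n}y^{\,k-1+\omega(u_1)+\cdots+\omega(u_n)}=y^{k-1}\Bigl(\sum_{u\in\mathcal C}y^{\omega(u)}\Bigr)^n.\qedhere$$
\end{proof}

\begin{remark}
{\rm The numbers $\gamma_i$ of~\cite[Section~9]{GJJ} are the numbers $-\omega(u)$, $u\in\mathcal C$. Taking $y=1/\zeta$, we get $\limsup_n\sqrt[n]{c_n^{\Tgr}(A)}\leqslant\sum_i\zeta^{\gamma_i}$ for every $\zeta\in(0,1]$. This contains~\cite[Theorem~9.8]{GJJ}.}
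\end{remark}

\section{Lower bound for graded codimensions}\label{SectionLower}

Let $\mathcal I$, $L=Me_{11}$ and $\mathcal B$ be as in Section~\ref{SectionPrelim}. A word $u=(u_1,\ldots,u_n)\in\mathcal B^n$ has \textit{degree} $(t_1,\ldots,t_n)$ if $u_j\in\mathcal B_{t_j}$ for all $j$. We call $u$ \textit{positive} if
$$\omega(u_1)+\cdots+\omega(u_j)\geqslant1\qquad\text{for all }1\leqslant j\leqslant n.$$
Order each $\mathcal B_t$ by the rule
$$p_t<q_t<e_{11}<e_{21}.$$
For distinct words $u,v$ of the same degree, write $u<v$ if $u_j<v_j$ at the \textit{last} position $j$ where they differ. This is a total order on the words of a given degree.

The next lemma is the main step. It builds a monomial one variable at a time, and the weight records the number of pieces that still have to be joined.

\begin{lemma}\label{LemmaTriangular}
Let $u\in\mathcal B^n$ be a positive word of weight $h$. Then there are nonempty monomials $m_1,\ldots,m_h$, which together contain each of $x_1,\ldots,x_n$ exactly once, such that the function
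$$f_u:=[m_1]_{12}\cdots[m_h]_{12}\colon M^n\to F$$
satisfies $f_u(u)=1$ and $f_u(v)=0$ for all words $v>u$ of the same degree as $u$.
\end{lemma}
\begin{proof}
We use induction on $n$. For the empty word, $h=0$ and $f_u=1$. Let $n\geqslant1$, and take the monomials $m_1,m_2,\ldots$ of the positive word $u':=(u_1,\ldots,u_{n-1})$. Their number is $h-\omega(u_n)$. Since $h\geqslant1$, there is at least one of them if $\omega(u_n)=0$, and there are at least two if $\omega(u_n)=-1$. We insert $x_n$ according to the value of $u_n\in\mathcal B_t$. Below, $z$ and $z'$ are arbitrary matrices in $M$.
\begin{enumerate}
\item If $u_n=p_t$, add $x_n$ as a new monomial. Here
$$[p_t]_{12}=1,\qquad [q_t]_{12}=[e_{11}]_{12}=[e_{21}]_{12}=0.$$
\item If $u_n=q_t$, replace $m_1$ by $m_1x_n$. Here
$$[zq_t]_{12}=[z]_{12},\qquad [ze_{11}]_{12}=[ze_{21}]_{12}=0.$$
\item If $u_n=e_{11}$, replace $m_1$ by $x_nm_1$. Here
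$$[e_{11}z]_{12}=[z]_{12},\qquad [e_{21}z]_{12}=0.$$
\item If $u_n=e_{21}$, replace $m_1$ and $m_2$ by the single monomial $m_1x_nm_2$. Here
$$[ze_{21}z']_{12}=[z]_{12}[z']_{12}.$$
\end{enumerate}
In each case we obtain $h$ monomials. The displayed equalities show that, for $v_n\in\mathcal B_t$,
$$f_u(v_1,\ldots,v_n)=\begin{cases}
f_{u'}(v_1,\ldots,v_{n-1})&\text{if }v_n=u_n,\\
0&\text{if }v_n>u_n.
\end{cases}$$
Thus $f_u(u)=f_{u'}(u')=1$. If $v>u$, then either $v_n>u_n$, or $v_n=u_n$ and $(v_1,\ldots,v_{n-1})>u'$. In both cases $f_u(v)=0$.
\end{proof}

It remains to count.

\begin{proposition}\label{PropositionLower}
Let $\mathcal I$ be a family and let $L$ be a minimal left ideal of $M$ such that the numbers $a,b$ in~\eqref{EqAB} are positive. Put $d:=(\sqrt a+\sqrt b)^2$. Then $c_n(\mathcal I)\geqslant d^{\,n-1}/n^2$ for all $n\geqslant1$.
\end{proposition}
\begin{proof}
We may assume $L=Me_{11}$. If $u\in\mathcal B^n$ is a positive word of weight $1$, then $f_u$ is an entry of a single multilinear monomial in $x_1,\ldots,x_n$. When $u$ and $v$ run over such words of a fixed degree $\mathbf t$, the matrix $(f_u(v))$ is unitriangular by Lemma~\ref{LemmaTriangular}. So the corresponding monomials are linearly independent in $U_{\mathbf t}$. Summing over $\mathbf t$, we see that $c_n(\mathcal I)$ is at least the number of positive words of weight $1$ in $\mathcal B^n$.

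By~\eqref{EqWeights}, the number of words of weight $0$ in $\mathcal B^{n-1}$ is the constant term of $(1+y)^{n-1}(b+ay^{-1})^{n-1}$. By the Cauchy--Schwarz inequality, this term is
$$\sum_{j=0}^{n-1}\binom{n-1}{j}^2a^jb^{n-1-j}\geqslant\frac1n\Biggl(\sum_{j=0}^{n-1}\binom{n-1}{j}\sqrt a^{\,j}\sqrt b^{\,n-1-j}\Biggr)^2=\frac{d^{\,n-1}}{n}.$$
Every word of weight $0$ has a cyclic shift whose partial sums of weights are all nonnegative: start right after a position where the partial sum is minimal. A word in $\mathcal B^{n-1}$ has at most $n$ cyclic shifts. Hence at least $d^{\,n-1}/n^2$ words of weight $0$ in $\mathcal B^{n-1}$ have nonnegative partial sums. Since $b\geqslant 1$, there is a letter $p_t$, and putting it in front of these words gives positive words of weight $1$.
\end{proof}

\section{The case $\PIexp^{\Tgr}(A)=\dim A$}\label{SectionEqual}

Let $d>0$. We say that a family $\mathcal I$ has \textit{growth at least $d$} if there are $C>0$ and $r\geqslant0$ such that $c_n(\mathcal I)\geqslant C(n+1)^{-r}d^n$ for all $n\geqslant0$. Proposition~\ref{PropositionLower} provides bounds of this form. We now show that they add up under disjoint unions.

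\begin{lemma}\label{LemmaUnion}
Let $\mathcal I'=(I_t)_{t\in S'}$ and $\mathcal I''=(I_t)_{t\in S''}$ be families with disjoint index sets, and suppose that $\sum_{t\in S'}I_t=M$. Then for all $n\geqslant0$,
\begin{equation}\label{EqUnion}
c_{n+1}(\mathcal I'\sqcup\mathcal I'')\geqslant\sum_{i=0}^n\binom ni c_i(\mathcal I')\,c_{n-i}(\mathcal I'').
\end{equation}
In particular, if $\mathcal I'$ and $\mathcal I''$ have growth at least $d'$ and $d''$, respectively, then $\mathcal I'\sqcup\mathcal I''$ has growth at least $d'+d''$.
\end{lemma}
\begin{proof}
Fix $\mathbf t\in(S'\sqcup S'')^n$, and let $\mathbf t'$ and $\mathbf t''$ be its subsequences with entries in $S'$ and $S''$. Choose bases $(f_i)$ of $U_{\mathbf t'}$ and $(g_j)$ of $U_{\mathbf t''}$, written in the corresponding disjoint subsets of the variables $x_1,\ldots,x_n$. Each product $f_i\,x_{n+1}\,g_j$ defines an element of $\bigoplus_{s\in S'}U_{(\mathbf t,s)}$. We claim that these elements are linearly independent.

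Suppose that $\sum_{i,j}\beta_{ij}f_izg_j=0$, where $\beta_{ij}\in F$, for all $z\in I_s$ and all $s\in S'$. Then this holds for all $z\in M$. Taking $z=e_{\lambda\mu}$ and the entry $(\kappa,\nu)$, we get
$$\sum_j\Bigl(\sum_i\beta_{ij}[f_i]_{\kappa\lambda}\Bigr)[g_j]_{\mu\nu}=0\qquad\text{for all }\kappa,\lambda,\mu,\nu.$$
Fix $\kappa$, $\lambda$ and the values of the variables of the $f_i$. Since the $g_j$ are linearly independent, each inner sum is zero. Thus $\sum_i\beta_{ij}f_i=0$ for every $j$, and all $\beta_{ij}$ vanish.

Hence $\sum_{s\in S'}\dim U_{(\mathbf t,s)}\geqslant\dim U_{\mathbf t'}\cdot\dim U_{\mathbf t''}$. Summation over $\mathbf t$ gives~\eqref{EqUnion}. The last assertion follows from~\eqref{EqUnion} by the binomial theorem.
\end{proof}

To split a family into pairs regardless of parity, we take two copies of it.

\begin{theorem}\label{TheoremEqual}
Let $T$ be a right zero band and let $A$ be a finite dimensional $T$-graded-simple algebra over a field $F$ with $A/J(A)\cong M_2(F)$. Suppose that $|\bar t|\leqslant|T_0|/2$ for all $t\in T_0$; this includes the case $T_0=\varnothing$. Then there are $C>0$ and $r\geqslant0$ such that
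$$Cn^{-r}(\dim A)^n\leqslant c_n^{\Tgr}(A)\leqslant(\dim A)^{n+1}\qquad\text{for all }n\geqslant1.$$
Hence $\PIexp^{\Tgr}(A)=\dim A$.
\end{theorem}
\begin{proof}
Let $\pi$ and $\mathcal I$ be as in Lemma~\ref{LemmaReduction}. The upper bound is Theorem~\ref{TheoremUpper} with $y=1$.

Number the elements of $T_0$ by $1,\ldots,\ell$ so that each class is an interval. Let $\varphi$ be the permutation of $T_0\sqcup T_1$ that fixes $T_1$ pointwise and acts on $T_0$ by adding $\lfloor\ell/2\rfloor$ modulo $\ell$. For $t\in T_0$ we have $|\varphi(t)-t|\geqslant\lfloor\ell/2\rfloor$, whereas two elements of one class differ by less than $\lfloor\ell/2\rfloor$. Thus $I_{\varphi(t)}\neq I_t$ for all $t\in T_0$.

For $t\in T_0\sqcup T_1$ consider the family $\mathcal I_t:=(I_t,I_{\varphi(t)})$ with two members. Their sum is $M$. Apply Proposition~\ref{PropositionLower} to $\mathcal I_t$. If $t\in T_0$, we take $L=I_t$ and get $a=b=1$, $d=4$. If $t\in T_1$, we take any $L$ and get $a=b=2$, $d=8$. In both cases $\mathcal I_t$ has growth at least $2\dim I_t$.

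By Lemma~\ref{LemmaUnion}, the family $\bigsqcup_t\mathcal I_t$ has growth at least $\sum_t2\dim I_t=2\dim A$. Since $\varphi$ is a permutation, this family lists each member of $\mathcal I$ exactly twice. Therefore
$$c_n\Bigl(\bigsqcup_t\mathcal I_t\Bigr)=2^nc_n(\mathcal I).$$
So $\mathcal I$ has growth at least $\dim A$, and Lemma~\ref{LemmaReduction} gives the lower bound.
\end{proof}

\section{The case $\PIexp^{\Tgr}(A)<\dim A$}\label{SectionLess}

Here the bounds of Sections~\ref{SectionUpper} and~\ref{SectionLower} meet directly.

\begin{theorem}\label{TheoremLess}
Let $T$ be a right zero band and let $A$ be a finite dimensional $T$-graded-simple algebra over a field $F$ with $A/J(A)\cong M_2(F)$. Suppose that $|\bar t_0|>|T_0|/2$ for some $t_0\in T_0$, and put
$$a:=|T_1|+|\bar t_0|,\qquad b:=|T_0|+|T_1|-|\bar t_0|,\qquad d:=(\sqrt a+\sqrt b)^2.$$
Then
$$\frac{d^{\,n-1}}{n^2}\leqslant c_n^{\Tgr}(A)\leqslant\sqrt{\frac ab}\,(\dim A)\,d^{\,n}\qquad\text{for all }n\geqslant1.$$
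Hence $\PIexp^{\Tgr}(A)$ exists and
$$\PIexp^{\Tgr}(A)=d=|T_0|+2|T_1|+2\sqrt{(|T_1|+|\bar t_0|)(|T_0|+|T_1|-|\bar t_0|)}<\dim A.$$
\end{theorem}
\begin{proof}
Take $\pi$ and $\mathcal I$ as in Lemma~\ref{LemmaReduction}, with $\pi$ chosen so that $L:=I_{t_0}$ equals $Me_{11}$. Then $a$ and $b$ are the numbers in~\eqref{EqAB}. We have $a>b$ by the hypothesis, and $b\geqslant1$ because the sum of the $I_t$ is $M\neq L$. The lower bound follows from Lemma~\ref{LemmaReduction} and Proposition~\ref{PropositionLower}.

For the upper bound, lift each $\mathcal B_t$ to a basis of $A^{(t)}$ and apply Theorem~\ref{TheoremUpper} with $y=\sqrt{a/b}>1$. At this point the sum~\eqref{EqWeights} equals $a+b+2\sqrt{ab}=d$.

Finally, $a+b=|T_0|+2|T_1|$, and $a\ne b$ implies $d<2(a+b)=\dim A$.
\end{proof}

We conclude by checking that there are no further restrictions on the left ideals.

\begin{proposition}\label{PropositionExistence}
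Every family $(I_t)_{t\in S}$ with sum $M$ arises as in Lemma~\ref{LemmaReduction} from a finite dimensional graded-simple algebra.
\end{proposition}
\begin{proof}
Let $A:=\bigoplus_{t\in S}I_t$ be the external direct sum of left $M$-modules, and let $\pi\colon A\to M$ be the sum of the coordinates. Define a product on $A$ by $z\cdot z':=\pi(z)z'$. As $\pi$ is a module homomorphism, $\pi(z\cdot z')=\pi(z)\pi(z')$, and the product is associative. The summands are left ideals of $A$, so they form a grading by the right zero band on $S$. Since $(\ker\pi)\cdot A=0$ and $A/\ker\pi\cong M$, we have $\ker\pi=J(A)$.

A nonzero graded ideal $K$ contains a nonzero homogeneous element, so $\pi(K)$ is a nonzero ideal of $M$. Thus $\pi(K)=M$ and $K\supseteq K\cdot A=MA=A$. In particular $A\cdot A=A\neq 0$, and $A$ is graded-simple.
\end{proof}

\begin{remark}
{\rm Given integers $a>b\geqslant1$, take $a$ copies of $Me_{11}$ and $b$ copies of $Me_{22}$. The resulting graded-simple algebra has graded PI-exponent $a+b+2\sqrt{ab}$, which is irrational unless $ab$ is a square. For $a=m$ and $b=1$ this is $1+m+2\sqrt m$. (The factor $2$ is missing where this example is quoted in~\cite[Sections~1 and~8]{GJJ}.) So the exponent takes arbitrarily large non-integer values over every field.}
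\end{remark}

\end{document}
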